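\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\title[Hochschild cohomology and weakly symmetric algebras]
{On the low-degree Hochschild cohomology of a family of
weakly symmetric algebras of Euclidean type}
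\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asashiba, Itaba and Saor\'in determined the dimensions of $\HH^0$, $\HH^1$
and $\HH^2$ for a family $(\La_\la)_{\la\in\kk^\times}$ of weakly symmetric
algebras of Euclidean type, and deduced that $\La_1$ is derived equivalent
to no other member of the family. We give a short proof of their theorem,
valid over every field, which needs no minimal resolution and no matrix
computation. The extra class in $\HH^2(\La_1)$ is division by a central
element of a monomial algebra, and a pair of parallel arrows excludes such
a class when $\la\ne1$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $\kk$ is an arbitrary field and
$\kk^\times:=\kk\setminus\{0\}$. Algebras, maps and derived equivalences
are $\kk$-linear. Paths are composed from left to right, and $e_i$ is the
trivial path at a vertex $i$. For an algebra $\La$ we write
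$\La^{\mathrm e}$ for its enveloping algebra and
$\HH^n(\La):=\Ext^n_{\La^{\mathrm e}}(\La,\La)$ for its Hochschild
cohomology.

Bocian, Holm and Skowro\'nski \cite{BHS} gave a list of derived equivalence
classes of weakly symmetric algebras of Euclidean type. Asashiba, Itaba and
Saor\'in \cite{AIS} used the following algebras to show that some classes
are missing from it.

\begin{dfn}[{\cite[Definition 1.4]{AIS}}]\label{dfn:La}
Let $Q$ be the quiver
\[
\begin{tikzcd}[column sep=24pt]
 & 2 \arrow[rr,"\al_2"] && 3 \arrow[dr,"\al_3"] & \\
1 \arrow[ur,"\al_1"] \arrow[drr,"\be_1"'] &&&&
4 \arrow[llll,shift right=1,"\al_4"'] \arrow[llll,shift left=1,"\be_3"] \\
 && 5 \arrow[urr,"\be_2"'] &&
\end{tikzcd}
\]
For $\la\in\kk^\times$ put $\La_\la:=\kk Q/I_\la$, where the ideal $I_\la$
is generated by the four paths
\begin{equation}\label{eq:mixed}
\al_3\be_3,\qquad \be_3\al_1,\qquad \be_2\al_4,\qquad \al_4\be_1
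\end{equation}
and the three elements
\[
\rho_1:=\al_1\al_2\al_3\al_4-\be_1\be_2\be_3,\quad
\rho_4:=\al_4\al_1\al_2\al_3-\la\be_3\be_1\be_2,\quad
\sigma:=\al_2\al_3\al_4\al_1\al_2 .
\]
\end{dfn}

Our purpose is to give a simpler proof of their main theorem and its
consequence \cite[Theorems 3.1 and 3.2]{AIS}, which they state over an
algebraically closed field.

\begin{thm*}[Theorem \ref{thm:main}]
For every $\la\in\kk^\times$ we have $\dim\HH^0(\La_\la)=6$ and
$\dim\HH^1(\La_\la)=2$. The dimension of $\HH^2(\La_\la)$ is $1$ for
$\la\ne1$, and $2$ for $\la=1$.
\end{thm*}

\begin{cor*}[Corollary \ref{cor:derived}]
The algebras $\La_\la$ and $\La_1$ are derived equivalent only for $\la=1$.
\end{cor*}

The proof in \cite{AIS} builds a minimal projective resolution of the
simple modules up to degree $3$ by the method of \cite{GSZ}, lifts it to a
complex of bimodules, and proves that complex exact by extending a theorem
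of Green and Snashall \cite{GS}. It then finds the ranks of three matrices,
of sizes $9\times10$, $9\times9$ and $11\times9$. The single algebra
$\La_1$ is also covered by work on Brauer graph algebras. Chaparro, Schroll
and Solotar \cite{CSS} treat $\HH^1$, and Liu, Wang and Xing \cite{LWX}
treat $\HH^2$ in characteristic zero by means of reduction systems.

Here we view a $2$-cocycle as a bimodule map $I_\la\to\La_\la$. After
subtracting a coboundary, it vanishes on the paths \eqref{eq:mixed}. We can
therefore work in the monomial algebra defined by these four paths, where
$\al$'s and $\be$'s annihilate each other. There three identities bound the
space of cocycles from above, and the bound is attained by maps that are
bimodule maps by construction: two maps to the socle and, for $\la=1$,
division by a central element. Thus we never have to find all syzygies
among the relations, which is the task of the third term of a resolution.
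No result of \cite{AIS}, \cite{CSS} or \cite{LWX} is used.

Sect.\ 2 gives a basis of $\La_\la$ and determines these bimodule maps.
Sect.\ 3 derives the theorem from a classical three-term complex, whose
justification is recalled in Appendix A.

\section*{Acknowledgments}

The algebras and the statements above are due to Asashiba, Itaba and
Saor\'in, and the five overlaps of relations that we use are among the
seven in their resolution. The exact sequence \eqref{eq:four} is classical;
see \cite{BD,BK}. Central sums of cycles are familiar from ribbon graph
orders \cite[Section 1]{Gn}, and obtaining a class of degree two by
dividing by a central non-zero-divisor is the idea behind Eisenbud's
operators \cite{Ei}. For $\la=1$, our two classes in $\HH^2$ should be
compared with the cocycles of types (A) and (C) in \cite{LWX}.

\section{The relations of $\La_\la$}

Fix $\la\in\kk^\times$, and abbreviate $\La:=\La_\la$ and $I:=I_\la$.

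\begin{ntn}
An \emph{$\al$-path} is a path of positive length made of arrows $\al_i$
only, and \emph{$\be$-paths} are defined likewise. By a \emph{cycle} we
mean an $\al$-path of length $4$ or a $\be$-path of length $3$. An $\al$-
or $\be$-path is \emph{short} (resp.\ \emph{long}) if it is shorter
(resp.\ longer) than the cycles of the same letter.

Let $J$ be the ideal generated by \eqref{eq:mixed}, and put
\[
G:=\kk Q/J,\qquad K:=I/J,\qquad\text{so that}\quad \La=G/K .
\]
The paths \eqref{eq:mixed} are all the paths of length two that involve
both letters. Hence the $e_i$, the $\al$-paths and the $\be$-paths form a
basis of $G$, and the product of an $\al$-path and a $\be$-path, in either
order, is zero in $G$. The long paths span an ideal $L$ of $G$.
\end{ntn}

\begin{lem}\label{lem:K}
The product in $G$ of an arrow with $\rho_1$ or $\rho_4$, in either order,
lies in $L$. Moreover $K=L\oplus\kk\rho_1\oplus\kk\rho_4$.
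\end{lem}

\begin{proof}
The product of a cycle and an arrow is zero or long, which gives the first
claim. So $L\oplus\kk\rho_1\oplus\kk\rho_4$ is an ideal. It contains
$\rho_1,\rho_4,\sigma$, and hence $K$. Conversely, a long path with first
arrow $a$ begins with a cycle followed by $a$. For $a=\al_2$ this initial
part is $\sigma$. Any other arrow $a$ starts or ends at some
$i\in\{1,4\}$, and then the initial part is a scalar multiple of $\rho_ia$
or of $a\rho_i$. Thus $L\subseteq K$.
\end{proof}

Let $\om_i\in\La$ be the class of the $\al$-cycle at $i$ for $i\le4$, and
let $\om_5:=\be_2\be_3\be_1$. By the lemma, the $e_i$, the short paths and
the $\om_i$ form a basis of $\La$. Since $1$ and $4$ are the only vertices
that meet arrows of both letters, we obtain:
\begin{enumerate}
\item[(P1)] $e_i\La e_i=\kk e_i\oplus\kk\om_i$, and every arrow annihilates
$\om_i$ on both sides.
\item[(P2)] For $i\ne j$ we have $\dim e_i\La e_j\le1$ unless
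$\{i,j\}=\{1,4\}$. Also $e_4\La e_1=\kk\al_4\oplus\kk\be_3$.
\end{enumerate}

The dependence on $\la$ is confined to the next statement.

\begin{prp}\label{prp:H}
The space $H$ of $G$-bimodule maps $K\to\La$ has dimension $2$ if
$\la\ne1$, and dimension $3$ if $\la=1$.
\end{prp}

\begin{proof}
A map $f\in H$ is determined by its values on $\rho_1,\rho_4,\sigma$. By
(P1) and (P2) these have the form
\[
f(\rho_1)=c_1e_1+b_1\om_1,\qquad f(\rho_4)=c_4e_4+b_4\om_4,\qquad
f(\sigma)=c\,\al_2
\]
with coefficients in $\kk$. In $G$ we have
\[
\rho_1\al_1\al_2=\al_1\sigma,\qquad
\al_4\rho_1=\rho_4\al_4,\qquad
\la\be_3\rho_1=\rho_4\be_3 .
\]
Applying $f$ yields $c_1=c$, $c_1=c_4$ and $\la c_1=c_4$, respectively.
Hence $f\mapsto(b_1,b_4,c)$ embeds $H$ into
\[
\{(b_1,b_4,c)\in\kk^3\mid(\la-1)c=0\}.
\]
We show that every such triple occurs.

The arrows act as zero on both sides of $K/L=\kk\rho_1\oplus\kk\rho_4$ by
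Lemma \ref{lem:K}, and on both sides of $\om_1$ and $\om_4$ by (P1). So the
linear map that kills $L$ and sends $\rho_i$ to $b_i\om_i$ for $i=1,4$
belongs to $H$. It gives the triple $(b_1,b_4,0)$.

Now let $\la=1$, and let $z\in G$ be the sum of the four $\al$-cycles minus
the sum of the three $\be$-cycles. For an $\al$-path $w$, both $zw$ and
$wz$ equal $w$ prolonged by one cycle. For a $\be$-path the same holds with
a minus sign. Finally, $ze_i=e_iz$ is a nonzero combination of the cycles
at $i$. Thus $z$ is central, and multiplication by $z$ is injective because
it takes the basis of $G$ to a linearly independent family. Since
\[
\rho_1=ze_1,\qquad\rho_4=ze_4,\qquad\sigma=z\al_2,
\]
we have $K\subseteq zG$. The bimodule map $zG\to\La$, $zg\mapsto g+K$,
therefore restricts to an element of $H$, and its triple is $(0,0,1)$.
\end{proof}

\section{Hochschild cohomology in low degrees}

\subsection{A complex with three terms}

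In this subsection $\La=\kk Q/I$ may be any quotient of the path algebra of
a finite quiver by an admissible ideal. Put
\begin{align*}
C^0&:=\textstyle\bigoplus_i e_i\La e_i,\\
C^1&:=\{\text{derivations }\delta\colon\kk Q\to\La
        \text{ with }\delta(e_i)=0\text{ for all }i\},\\
C^2&:=\{\kk Q\text{-bimodule maps }I\to\La\}.
\end{align*}
An element of $C^1$ amounts to a free choice of $\delta(a)\in e_i\La e_j$
for each arrow $a\colon i\to j$. Its restriction to $I$ is a bimodule map,
because $I$ acts as zero on $\La$. The following is well known; a proof is
included in Appendix A.

\begin{prp}\label{prp:complex}
For $n=0,1,2$, the space $\HH^n(\La)$ is the cohomology at $C^n$ of
\begin{equation}\label{eq:complex}
0\to C^0\xrightarrow{\ d^0\ }C^1\xrightarrow{\ d^1\ }C^2\to0,
\end{equation}
where $d^0(x)(r):=rx-xr$ and $d^1(\delta):=\delta|_I$.
\end{prp}

\subsection{Calculation of the dimensions}

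We return to the algebras of Definition \ref{dfn:La}.

\begin{thm}\label{thm:main}
For every $\la\in\kk^\times$,
\[
\dim\HH^0(\La_\la)=6,\quad \dim\HH^1(\La_\la)=2,\quad
\dim\HH^2(\La_\la)=
\begin{cases}1&(\la\ne1),\\ 2&(\la=1).\end{cases}
\]
\end{thm}

Derived equivalent $\kk$-algebras have isomorphic Hochschild cohomology in
each degree \cite{Ri}. Comparing degree $2$ therefore gives:

\begin{cor}\label{cor:derived}
The algebras $\La_\la$ and $\La_1$ are derived equivalent only for $\la=1$.
\end{cor}

\subsection*{Proof of Theorem \ref{thm:main}}
We identify $H$ with the subspace $\{f\in C^2\mid f(J)=0\}$. By (P2) we
have $C^1=D\oplus U$, where
\begin{itemize}
\item $D\cong\kk^7$ consists of the derivations that multiply each arrow
$a$ by a scalar $t_a$;
\item $U\cong\kk^2$ consists of the derivations $\delta_{u,v}$
($u,v\in\kk$) that send $\be_3$ to $u\al_4$, send $\al_4$ to $v\be_3$, and
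kill the other arrows.
\end{itemize}

\emph{The map $d^0$.} The space $C^0$ has the ten basis elements
$e_i,\om_i$. The $\om_i$ are central by (P1), and $d^0(\sum x_ie_i)$
multiplies an arrow $i\to j$ by the scalar $x_j-x_i$. So
$d^0(C^0)\subseteq D$, and $d^0$ has rank $4$ because $Q$ is connected.

\emph{The map $d^1$ on $D$.} A derivation $\delta\in D$ sends a path to its
class in $\La$ multiplied by the sum of the $t_a$ along it. Hence it kills
$J$ and $\sigma$, and
\[
\delta(\rho_i)=
(t_{\al_1}+t_{\al_2}+t_{\al_3}+t_{\al_4}-t_{\be_1}-t_{\be_2}-t_{\be_3})\,
\om_i\qquad(i=1,4).
\]
So $d^1(D)$ is a one-dimensional subspace of $H$.

\emph{The map $d^1$ on $U$.} By (P2), any $f\in C^2$ acts on the generators
of $J$ by
\[
\al_3\be_3\mapsto u\,\al_3\al_4,\quad
\be_3\al_1\mapsto u'\al_4\al_1,\quad
\be_2\al_4\mapsto v\,\be_2\be_3,\quad
\al_4\be_1\mapsto v'\be_3\be_1
\]
for some scalars $u,u',v,v'$. Evaluating $f$ in two ways on
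$\al_3\be_3\al_1$ and on $\be_2\al_4\be_1$ gives
$(u-u')\al_3\al_4\al_1=0$ and $(v-v')\om_5=0$. Thus $u=u'$ and $v=v'$, and
the displayed values are those of $\delta_{u,v}$. So $f$ agrees on $J$ with
exactly one element of $U$. This says that $d^1$ is injective on $U$ and
that $C^2=H\oplus d^1(U)$.

Consequently \eqref{eq:complex} is the direct sum of the acyclic complex
$U\xrightarrow{\sim}d^1(U)$ and the complex
\[
C^0\xrightarrow{\ \text{rank }4\ }D\xrightarrow{\ \text{rank }1\ }H .
\]
Its cohomology has dimensions $10-4=6$, $\ 7-4-1=2$ and $\dim H-1$.
Propositions \ref{prp:H} and \ref{prp:complex} finish the proof. \qed

\appendix

\section{Proof of Proposition \ref{prp:complex}}

Put $P:=\kk Q$, let $E$ be the span of the $e_i$ and $V$ the span of the
arrows, and write $\ox$ for $\ox_E$. The path algebra $P$ is hereditary,
and every right $P$-module $M$ has the standard projective resolution
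\[
0\to M\ox V\ox P\xrightarrow{\ \theta\ }M\ox P\to M\to0,\qquad
\theta(m\ox a\ox p)=ma\ox p-m\ox ap .
\]
Take $M=\La$. Let $\partial\colon P\to\La\ox V\ox P$ be the derivation with
$\partial(e_i)=0$ and $\partial(a)=1\ox a\ox1$ for each arrow $a$. Then
$\theta\partial(r)=r\ox1-1\ox r$ for all $r\in P$, since both sides are
derivations that agree on generators. As $I$ annihilates the first factor
$\La$, the restriction of $\partial$ to $I$ is right $P$-linear, and the
diagram
\[
\begin{tikzcd}
0\arrow[r] & I\arrow[r]\arrow[d,"-\partial"']
  & P\arrow[r]\arrow[d,"r\mapsto1\ox r"]
  & \La\arrow[r]\arrow[d,equal] & 0\\
0\arrow[r] & \La\ox V\ox P\arrow[r,"\theta"']
  & \La\ox P\arrow[r] & \La\arrow[r] & 0
\end{tikzcd}
\]
commutes. Both rows are projective resolutions of the right $P$-module
$\La$. So the first two vertical maps form a homotopy equivalence, and they
still do after applying $-\ox_P\La$. This functor turns $I\to P$ into the
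zero map $I/I^2\to\La$. Comparing homology, we obtain an exact sequence
\begin{equation}\label{eq:four}
0\to I/I^2\xrightarrow{\ \partial\ }\La\ox V\ox\La
\xrightarrow{\ \theta\ }\La\ox\La\to\La\to0,
\end{equation}
in which all maps are $\La$-bimodule maps.

The two middle terms are direct sums of bimodules $\La e_i\ox_\kk e_j\La$,
so they are projective. Hence applying $\Hom_{\La^{\mathrm e}}(-,\La)$ to
the first three terms of \eqref{eq:four} gives a complex with cohomology
$\HH^0(\La)$, $\HH^1(\La)$ and $\HH^2(\La)$. Bimodule maps
$\La\ox\La\to\La$ correspond to $C^0$ by evaluation at $1\ox1$. Bimodule
maps $h\colon\La\ox V\ox\La\to\La$ correspond to $C^1$ by
$h\mapsto h\partial$. Bimodule maps $I/I^2\to\La$ correspond to $C^2$,
since every element of $C^2$ kills $I^2$. Under these identifications the
differentials are $d^0$ and $d^1$. \qed

\end{document}
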